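\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\PG}{PG}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\begin{document}

\title{Small $t$-fold blocking sets in $\mathrm{PG}(2,p^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s$ be the smallest prime divisor of $n>1$. Csajb\'ok, Kepes, Robin, S\'ogor, Wang and Williams conjectured that the smallest $t$-fold blocking sets of $\PG(2,p^n)$ have $t(p^n+p^{n(s-1)/s}+1)$ points when $p^{n/s}$ is large compared with $t$. They constructed sets of this size for $t=2,3$.

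For $s\equiv2\pmod 3$ we construct such sets for every $t$ for which the plane has enough points. The main step is that $\PG(2,q^h)$, $h\equiv 2\pmod 3$, contains $q^2-q+1$ pairwise disjoint blocking sets of size $q^h+q^{h-1}+1$. For every $s\geq5$ we also show that the minimum is strictly below the conjectured value for all $t\geq p^{n/s}$. Finally, we find $q+1$ pairwise disjoint linear blocking sets in $\PG(2,q^3)$, $q\geq5$.
\end{abstract}

\section{Introduction}

A point set of $\PG(2,Q)$ is a \emph{$t$-fold blocking set} if every line contains at least $t$ of its points. For $t=1$ it is simply called a \emph{blocking set}. For $1\leq t\leq Q+1$ we write $\tau_t(Q)$ for the smallest size of a $t$-fold blocking set. The natural way to bound $\tau_t(Q)$ from above is to find $t$ small blocking sets that are pairwise disjoint. This is easy when $Q$ is a square, because the plane can be partitioned into Baer subplanes, but much less is known for other orders. The following conjecture is stated in \cite{source}, where it is motivated by conjectures of Sziklai \cite{linconj}.

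\begin{Conj}\label{conj}
Let $p$ be a prime and let $s$ be the smallest prime divisor of $n>1$. If $p^{n/s}$ is sufficiently large in terms of $t$, then $\tau_t(p^n)$ equals
\begin{equation}\label{bound}
t(p^n+p^{n(s-1)/s}+1).
\end{equation}
\end{Conj}

This paper is about the construction half of the conjecture. The earlier results closest to ours are the following.
\begin{enumerate}
\item For $s=2$, unions of disjoint Baer subplanes have size \eqref{bound}, see \cite{JWP}. Blokhuis, Storme and Sz\H onyi \cite{BSS} proved the matching lower bound.
\item Two disjoint small blocking sets in planes of non-square order were found by Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP}, by Bacs\'o, H\'eger and Sz\H onyi \cite{BHS}, and by De Beule, H\'eger, Sz\H onyi and Van de Voorde \cite{DHSV}.
\item For $t=2,3$ and all $p$ and $n>1$, Csajb\'ok, Kepes, Robin, S\'ogor, Wang and Williams \cite{source} reached the size \eqref{bound}, using disjoint blocking sets defined by the trace function.
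\item For some special multiplicities, such as $t=q+1$ in $\PG(2,q^4)$, small $t$-fold blocking sets arise from scattered linear sets, see \cite{BBL,BL}.
\end{enumerate}
For recent work on the structure of small blocking sets and multiple blocking sets see \cite{Sz26,split}. We do not use these results.

Our main theorem removes the restriction on $t$ in (3) whenever $s\in\{2,5,11,17,23,\dots\}$.

\begin{Th}\label{main}
Let $p$ be a prime, let $s$ be the smallest prime divisor of $n>1$, and let $t$ be any positive integer for which \eqref{bound} is at most $p^{2n}+p^n+1$. If $s\equiv2\pmod3$, then $\PG(2,p^n)$ has a $t$-fold blocking set of size $t(p^n+p^{n(s-1)/s}+1)$. If $s\equiv1\pmod 3$, then the same holds provided that $t\geq p^{n/s}$.
\end{Th}

It is a consequence of the first two parts of the following stronger result.

\begin{Th}\label{mainqh}
Let $q$ be a prime power and let $h\geq 2$.
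\begin{enumerate}[\rm(1)]
\item If $h\equiv2\pmod3$, then $\PG(2,q^h)$ contains $q^2-q+1$ pairwise disjoint $\F_q$-linear blocking sets of size $q^h+q^{h-1}+1$. The union of any $t\leq q^2-q$ of them is a minimal $t$-fold blocking set.
\item If $h\geq4$ and $q\leq t\leq q^h+1$, then
\[\tau_t(q^h)<t(q^h+q^{h-1}+1).\]
For $h=3$ and sufficiently large $q$, this inequality holds whenever $4q<t\leq q^3+1$.
\item If $q\geq5$, then $\PG(2,q^3)$ contains $q+1$ pairwise disjoint $\F_q$-linear blocking sets. Hence $\tau_t(q^3)\leq t(q^3+q^2+q+1)$ for all $t\leq q+1$.
\end{enumerate}
\end{Th}

For $h=2$, part (1) is the partition into Baer subplanes. Part (2) shows that for $s\geq5$ the formula of Conjecture \ref{conj} can be correct only if $t<p^{n/s}$. When $s\equiv2\pmod3$, part (1) gives minimal examples throughout that range.

We prove no lower bounds, and we do not reach the exact size \eqref{bound} for $4\leq t<p^{n/s}$ when $s\not\equiv2\pmod3$. For $s=3$, part (3) misses it by at most $tp^{n/3}$.

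Parts (1) and (3) are proved in Section \ref{sec:disjoint}, and part (2) in Section \ref{sec:large}.

\section{Preliminaries}

Throughout the paper we put
\[Q=q^h,\qquad b=q^h+q^{h-1}+1,\qquad M=Q+1,\qquad N=Q^2+Q+1,\]
and $x^+=\max\{x,0\}$. Adding points to a $t$-fold blocking set preserves the blocking property. So there is one of size exactly $tb$ if and only if $\tau_t(Q)\leq tb\leq N$.

\subsection{Multiple blocking sets containing lines}

A standard construction starts from a union of lines and adds points on the lines that are not yet blocked often enough, see \cite[Section 2.1]{source}. We need three versions of it.

\begin{Ex}\label{subplane}
Take $q+1$ lines of a subplane $\PG(2,q)$, no three concurrent, and extend them to lines of $\PG(2,Q)$. Let $\cB$ be the union of these lines and the subplane. A line of the subplane meets $\cB$ in at least $q+1$ points. Any other line contains at most one point of the subplane, so it meets the chosen lines in at least $q$ distinct points. Therefore
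\[\tau_q(Q)\leq(q+1)(Q-q)+q^2+q+1=(q+1)Q+1<qb.\]
\end{Ex}

\begin{Lemma}\label{conic}
Let $k\geq1$, $t\geq k+2$ and $m=t+k\leq Q+1$. Then
\[\tau_t(Q)\leq mM-\binom m2+A(t,k),\qquad\text{where}\quad
A(t,k)=\frac{m(m-1)\cdots(m-2k-1)}{2^{k+1}(k+1)!\,\prod_{i=2}^k(Q-2i)}.\]
\end{Lemma}
\begin{proof}
Fix $Q+1$ lines, no three concurrent, and choose a uniformly random sequence $\ell_1,\dots,\ell_m$ of distinct lines among them. Their union has $mM-\binom m2$ points. Suppose that a line $\ell\notin\{\ell_1,\dots,\ell_m\}$ contains $z$ of the points $\ell_i\cap\ell_j$. These points come from pairwise disjoint pairs $\{i,j\}$, and $\ell$ meets the union in $m-z$ points. So it is enough to add $(z-k)^+\leq\binom z{k+1}$ points of $\ell$. The total number of added points is therefore at most the number of sets of $k+1$ disjoint pairs whose intersection points are collinear.

There are $m(m-1)\cdots(m-2k-1)/(2^{k+1}(k+1)!)$ sets of $k+1$ disjoint pairs. Fix one of them and reveal its lines one at a time. The first two pairs give two distinct points, which span a line $\ell$. Suppose that $i\geq2$ pairs and the first line $\ell'$ of the next pair have been revealed. As no three of our lines are concurrent, $\ell'\neq\ell$, and at most one of the remaining $Q-2i$ lines passes through $\ell\cap\ell'$. So the $k+1$ points are collinear with probability at most $\prod_{i=2}^k(Q-2i)^{-1}$. The expected number of added points is thus at most $A(t,k)$.
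\end{proof}

Throw $m$ balls independently and uniformly into $M$ boxes, and let $Y_m$ be the number of nonempty boxes. Denote its mean by $\mu_m$ and its variance by $v_m$. Then
\[\mu_m=M\bigl(1-(1-1/M)^m\bigr)=\sum_{i=0}^{m-1}(1-1/M)^i,\]
so $\mu_m$ starts from $0$ and tends to $M$ in steps of size at most $1$.

\begin{Lemma}\label{randomlines}
For all $m\geq 0$ and $t\leq M$ we have $\tau_t(Q)\leq M\mu_m+M^2\,\E(t-Y_m)^+$.
\end{Lemma}
\begin{proof}
Let $\cB$ be the union of $m$ independent, uniformly random lines. Since $N\leq M^2$,
\[\E|\cB|=N\bigl(1-(1-M/N)^m\bigr)=M\sum_{i=0}^{m-1}(1-M/N)^i\leq M\mu_m.\]
Fix a line $\ell$. Assign to each random line its intersection with $\ell$, or a uniformly random point of $\ell$ if it equals $\ell$. This gives $m$ independent uniform points of $\ell$, all of them in $\cB$. Hence the expected number of points that must be added on $\ell$ is at most $\E(t-Y_m)^+$. Now sum over the $N\leq M^2$ lines.
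\end{proof}

The first assertion of the next lemma is due to Vatutin and Mikhailov \cite{VM}. We include a proof.

\begin{Lemma}\label{moments}
The variable $Y_m$ is distributed as a sum of independent $\{0,1\}$-valued random variables. Moreover, $\E(Y_m-\mu_m)^4\leq3v_m^2+v_m$ and $v_m\leq\mu_m^2/(2M)$.
\end{Lemma}
\begin{proof}
Given $Y_m$, we have $Y_{m+1}=Y_m$ with probability $Y_m/M$, and $Y_{m+1}=Y_m+1$ otherwise. So the monic polynomials $H_m(X)=\E\bigl[X^{Y_m}(X+1)^{M-Y_m}\bigr]$ satisfy $H_0=(X+1)^M$ and $H_{m+1}=XH_m'/M$. By Rolle's theorem all their roots lie in $[-1,0]$. Thus
\[H_m(X)=\prod_{i=1}^M\bigl(\pi_iX+(1-\pi_i)(X+1)\bigr)\]
for some $\pi_i\in[0,1]$. Comparing coefficients in the basis $X^y(X+1)^{M-y}$ proves the first assertion, the summands having means $\pi_i$. The fourth central moment of such a sum is
\[3v_m^2+\sum_i\pi_i(1-\pi_i)\bigl(1-6\pi_i(1-\pi_i)\bigr)\leq3v_m^2+v_m.\]

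Put $\rho=1-1/M$. Given $Y_m$, the variable $Y_{m+1}$ has mean $1+\rho Y_m$ and variance $\frac{Y_m}M(1-\frac{Y_m}M)\leq\rho Y_m/M$. Starting from $v_0=0$, induction gives
\[v_{m+1}\leq\rho^2v_m+\frac{\rho\mu_m}M\leq\frac{\rho^2\mu_m^2+2\rho\mu_m}{2M}\leq\frac{(1+\rho\mu_m)^2}{2M}=\frac{\mu_{m+1}^2}{2M}.\qedhere\]
\end{proof}

\subsection{Linear blocking sets}

Let $V$ be a $3$-dimensional vector space over $\F_Q$, and let $U$ be an $\F_q$-subspace of $V$ of dimension $h+1$. By a dimension count, $U$ meets every $2$-dimensional $\F_Q$-subspace nontrivially. Hence
\[\cL_U=\{\la u\ra_{\F_Q}:u\in U\setminus\{0\}\}\]
is a blocking set of $\PG(2,Q)$ with at most $(q^{h+1}-1)/(q-1)$ points. It is called an \emph{$\F_q$-linear blocking set}, see Lunardon \cite{Lun}. If $u,u'\in U$ define distinct points, then their $\F_q$-span defines $q+1$ collinear points. So every line meets $\cL_U$ either in one point or in at least $q+1$ points.

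In place of the trace construction used in \cite{source}, we use a member of the family of linear sets of Jena and Van de Voorde \cite{JV}. The size of these sets is determined in their paper, and we give a short proof of the case we need.

\begin{Lemma}\label{poly}
Let $h=3r-1$ and $\F_Q=\F_q(\alpha)$. Put
\[U=\{(f_1(\alpha),f_2(\alpha),f_3(\alpha)):f_i\in\F_q[X],\ \deg f_i<r\}.\]
Then $\cL_U$ is an $\F_q$-linear blocking set of size $q^h+q^{h-1}+1$.
\end{Lemma}
\begin{proof}
As $r\leq h$, we have $\dim_{\F_q}U=3r=h+1$. Two nonzero triples $(f_i)$ and $(g_i)$ define the same point exactly when all the polynomials $f_ig_j-f_jg_i$ vanish at $\alpha$. Their degrees are at most $2r-2<h$, so this happens exactly when the triples are proportional over $\F_q(X)$. Hence $|\cL_U|=a_r$, where $a_j$ is the number of triples of polynomials of degree less than $j$ with greatest common divisor $1$, counted up to a factor from $\F_q^*$. Sorting all nonzero triples by their monic greatest common divisor gives
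\[\frac{q^{3j}-1}{q-1}=\sum_{d=0}^{j-1}q^da_{j-d}.\]
Consequently
\[a_r=\frac{q^{3r}-1}{q-1}-q\,\frac{q^{3r-3}-1}{q-1}=q^{3r-1}+q^{3r-2}+1.\qedhere\]
\end{proof}

A $t$-fold blocking set is \emph{minimal} if each of its points lies on a line meeting it in exactly $t$ points. The tangent count used in \cite{source} for $t\leq3$ extends as follows.

\begin{Prop}\label{minimal}
Let $\cL_1,\dots,\cL_t$ be pairwise disjoint $\F_q$-linear blocking sets of size $b$ in $\PG(2,q^h)$, where $t\leq q^2-q$. Then their union is a minimal $t$-fold blocking set.
\end{Prop}
\begin{proof}
The union is clearly a $t$-fold blocking set. Let $P\in\cL_i$. At most $(b-1)/q=q^{h-1}+q^{h-2}$ lines through $P$ meet $\cL_i$ in more than one point. For $j\neq i$, at most $(b-Q-1)/q=q^{h-2}$ lines through $P$ meet $\cL_j$ in more than one point. Since $q^{h-1}+tq^{h-2}\leq Q$, one of the $Q+1$ lines through $P$ is tangent to all $t$ sets.
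\end{proof}

\section{Disjoint blocking sets}\label{sec:disjoint}

\subsection{The case of $h\equiv2\pmod3$}

Two randomly placed sets of size $b$ have about one common point on average. Suppose that both are unions of orbits of a semiregular group $H$. Then their common points come in multiples of $|H|$, so the two sets rarely meet at all. The blocking set of Lemma \ref{poly} admits such a group of order $q^2+q+1$.

\begin{Th}\label{singer}
If $h\equiv2\pmod3$, then $\PG(2,q^h)$ contains $q^2-q+1$ pairwise disjoint $\F_q$-linear blocking sets of size $q^h+q^{h-1}+1$. They can be chosen from one orbit of a Singer group.
\end{Th}
\begin{proof}
Write $h=3r-1$, $\F_Q=\F_q(\alpha)$ and $\theta=q^2+q+1$. Take $V=\F_{Q^3}$. The points of the plane are then the elements of the group $G=\F_{Q^3}^*/\F_Q^*$, and multiplication by an element of $G$ is a projectivity.

Since $3\nmid h$, we have $\F_{q^3}\cap\F_Q=\F_q$, and an $\F_q$-basis of $\F_{q^3}$ is also an $\F_Q$-basis of $V$. With respect to such a basis, the subspace of Lemma \ref{poly} is
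\[U=\F_{q^3}+\alpha\F_{q^3}+\dots+\alpha^{r-1}\F_{q^3}.\]
It is closed under multiplication by $\F_{q^3}$. Let $H$ be the image of $\F_{q^3}^*$ in $G$, so that $|H|=\theta$. Then $\cL=\cL_U$ is a union of $b/\theta$ cosets of $H$, and $\cL\cL^{-1}=\{xy^{-1}:x,y\in\cL\}$ is a union of at most $(b/\theta)^2$ cosets. As $b\leq q^{h-2}\theta$, we obtain
\[|\cL\cL^{-1}|\leq b^2/\theta\leq Q^2\theta/q^4.\]

The sets $g\cL$ and $g'\cL$ meet if and only if $g\in g'\cL\cL^{-1}$. Suppose that $g_1\cL,\dots,g_j\cL$ are pairwise disjoint and that $j\leq q^2-q$. The number of $g\in G$ for which $g\cL$ meets one of them is at most
\[(q^2-q)\,Q^2\theta/q^4=(1-q^{-3})Q^2<|G|.\]
So a further disjoint translate can be added. Repeating this step gives $q^2-q+1$ translates.
\end{proof}

Theorem \ref{singer} and Proposition \ref{minimal} prove Theorem \ref{mainqh} (1).

\begin{Rem}
The congruence on $h$ is essential to this argument, since an $\F_q$-space of dimension $h+1$ can be an $\F_{q^3}$-space only if $3$ divides $h+1$.
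\end{Rem}

\subsection{The case of $h=3$}

Here the blocking sets will be indexed by points of a surface $\Sigma$, whose rational points form one of the subsets of $\PG(1,q^3)$ studied by Sherk \cite{Sherk}. A common point of two of the blocking sets would force this subset to be a linear set of rank $3$, and it has too few points for that. The determinant used below was suggested by the trilinear relation among three projections of a plane to a line, which is familiar in computer vision \cite{QK}.

We work in $(\mathbb P^1)^3$ over the algebraic closure of $\F_q$, with the $\F_q$-structure given by the Frobenius map
\[\Phi(z_1,z_2,z_3)=(z_3^q,z_1^q,z_2^q).\]
The automorphism $\sigma\colon z\mapsto z^{q^{10}}$ of $\F_{q^{15}}$ fixes $\F_{q^5}$ and acts on $\F_{q^3}$ as $z\mapsto z^q$. For $z\in\F_{q^{15}}\cup\{\infty\}$ put $\hat z=(z,z^\sigma,z^{\sigma^2})$. These are the points fixed by $\Phi^5$. The \emph{rational} points, that is, those fixed by $\Phi$, are the $\hat z$ with $z\in\F_{q^3}\cup\{\infty\}$.

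By a \emph{form} we mean a polynomial in $\F_{q^3}[z_1,z_2,z_3]$, of degree at most $1$ in each variable, that is unchanged when its coefficients are raised to the $q$-th power and each $z_j$ is replaced by $z_{j+1}$ (indices modulo $3$). Forms are read as homogeneous of degree $(1,1,1)$. They make up an $8$-dimensional $\F_q$-space, and their values at the points $\hat z$ lie in $\F_{q^5}$.

Fix $\iota\in\F_{q^2}\setminus\F_q$, and let $\Sigma$ be the zero set of the form
\[S_0=\frac1{\iota-\iota^q}\Bigl(\prod_{j=1}^3(z_j-\iota)-\prod_{j=1}^3(z_j-\iota^q)\Bigr).\]
In the coordinates $w_j=(z_j-\iota)/(z_j-\iota^q)$ the equation of $\Sigma$ is $w_1w_2w_3=1$, and
\[\Phi(w_1,w_2,w_3)=(w_3^{-q},w_1^{-q},w_2^{-q}).\]
This is the standard model of the smooth del Pezzo surface of degree $6$, see \cite{Dol}. Its canonical class $K_\Sigma$ satisfies $K_\Sigma^2=6$, and every form outside $\la S_0\ra$ cuts out a divisor of class $-K_\Sigma$. The sum of the six lines $\{w_j=0,\ w_k=\infty\}$, $j\neq k$, also has class $-K_\Sigma$.

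The map $\Phi$ permutes these lines in a $6$-cycle. A $\Phi$-invariant divisor therefore has the same intersection number with each of them. Hence
\begin{equation}\label{six}
\text{the degree of every $\Phi$-invariant curve on $\Sigma$ is divisible by $6$.}
\end{equation}
The six lines have no common point, so none of their points is fixed by $\Phi$ or by $\Phi^5$. The rational points of $\Sigma$ thus correspond to the $q^2-q+1$ solutions of $w_1^{q^2-q+1}=1$. In the same way, $\Phi^5$ fixes $q^{10}-q^5+1$ points of $\Sigma$. So we may fix
\[\nu\in\F_{q^{15}}\setminus\F_{q^3}\quad\text{with}\quad\hat\nu\in\Sigma.\]
The $\Phi$-orbit $\Omega$ of $\hat\nu$ consists of five points.

\begin{Lemma}\label{mobius}
There are no $\psi\in\mathrm{PGL}(2,q^3)$ and $x\in\F_{q^5}$ with $\nu=\psi(x)$.
\end{Lemma}
\begin{proof}
Suppose that there are. The curve $\{(\psi(u),\psi^\sigma(u),\psi^{\sigma^2}(u)):u\in\mathbb P^1\}$, where $\sigma$ acts on the coefficients of $\psi$, is irreducible, $\Phi$-invariant and of degree $3$. It contains the five points of $\Omega\subset\Sigma$, so it lies on $\Sigma$. This contradicts \eqref{six}.
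\end{proof}

\begin{Lemma}\label{pencil}
If $q\geq5$, then there are distinct $u_0,\dots,u_q\in\F_{q^3}\cup\{\infty\}$ such that, for $i\neq j$, every form vanishing at $\hat\nu$, $\hat u_i$ and $\hat u_j$ lies in $\la S_0\ra$.
\end{Lemma}
\begin{proof}
Let $\cN$ be the space of forms vanishing at $\hat\nu$. Then $\dim\cN\geq8-5=3$. Take $S\in\cN\setminus\la S_0\ra$ and let $C$ be the divisor that it cuts out on $\Sigma$. By adjunction, $C$ has arithmetic genus $1$.

We claim that $C$ is absolutely irreducible. It has degree $6$, so by \eqref{six} it is reduced and $\Phi$ permutes its components transitively. The number of components therefore divides $6$, and $\Phi^5$ is also transitive on them. Each point of $\Omega$ is fixed by $\Phi^5$, so it lies on every component. If $C'\neq C$ were a component, of arithmetic genus $p_a(C')\geq0$, then adjunction would give the contradiction
\[5\leq C'\cdot(C-C')=-C'\cdot(K_\Sigma+C')=2-2p_a(C')\leq2.\]
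This proves the claim.

Now $C$ has at most one singular point, so the points of $\Omega$ are smooth on $C$. The line bundle $\mathcal O_C(-K_\Sigma)(-\Omega)$ has degree $1$, and by the Riemann--Roch theorem its space of sections has dimension $1$. The forms vanishing on $C$ are those in $\la S_0,S\ra$. Hence $\dim\cN=3$.

So the forms in $\cN\setminus\la S_0\ra$ cut out exactly $q+1$ curves $C_0,\dots,C_q$, the rational members of a pencil. Any two of them meet only in the base points of the pencil. There are at most $K_\Sigma^2=6$ base points and five of them form $\Omega$, so at most one is rational. By the Hasse--Weil bound, which holds for singular absolutely irreducible curves with the arithmetic genus \cite{AP}, each $C_i$ has at least $q+1-2\sqrt q>1$ rational points. Let $\hat u_i$ be a rational point of $C_i$ that is not a base point. Then none of the $q+1$ curves contains two of the points $\hat u_i$, as required.
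\end{proof}

\begin{Th}\label{cubic}
If $q\geq5$, then $\PG(2,q^3)$ contains $q+1$ pairwise disjoint $\F_q$-linear blocking sets.
\end{Th}
\begin{proof}
Put $\Lambda=\F_{q^3}+\F_{q^3}\nu$ and $V=\F_{q^{15}}/\Lambda$. Then $V$ has dimension $3$ over $\F_{q^3}$. With $u_i$ as in Lemma \ref{pencil}, let $E_i(z)=z-u_i$, or $E_i(z)=1$ if $u_i=\infty$. We read these as homogeneous linear polynomials. Define
\[U_i=\{xE_i(\nu)+\Lambda:x\in\F_{q^5}\}.\]
By Lemma \ref{mobius}, $xE_i(\nu)\in\Lambda$ holds only for $x\in\F_q$. So $\dim_{\F_q}U_i=4$, and $\cL_{U_i}$ is an $\F_q$-linear blocking set.

Suppose that $\cL_{U_i}$ and $\cL_{U_j}$ have a common point, where $i\neq j$. Then $xE_i(\nu)-cyE_j(\nu)\in\Lambda$ for some $x,y\in\F_{q^5}\setminus\F_q$ and $c\in\F_{q^3}^*$. Put $E=E_i$ and $F=cE_j$. Since $E(\nu)$ and $F(\nu)$ span $\Lambda$ over $\F_{q^3}$, there are $\beta,\gamma\in\F_{q^3}$ such that
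\begin{equation}\label{relation}
(x+\beta)E(\nu)=(y+\gamma)F(\nu).
\end{equation}
We have $(\beta,\gamma)\notin\F_q^2$, because otherwise $E(\nu)/F(\nu)\in\F_{q^5}$, contrary to Lemma \ref{mobius}. Put $J=\beta E-\gamma F$ and
\[S=\det\begin{pmatrix}
E(z_1)&F(z_1)&J(z_1)\\
E^\sigma(z_2)&F^\sigma(z_2)&J^\sigma(z_2)\\
E^{\sigma^2}(z_3)&F^{\sigma^2}(z_3)&J^{\sigma^2}(z_3)
\end{pmatrix}.\]
This is a form, since a cyclic permutation of three rows is even. At $\hat u_i$ the first column vanishes, and at $\hat u_j$ the second one does. At $\hat\nu$ the vector $(x,-y,1)$ lies in the kernel of the matrix, by \eqref{relation} and its images under $\sigma$ and $\sigma^2$. Lemma \ref{pencil} now gives $S\in\la S_0\ra$. So the number of rational zeros of $S$ is $q^2-q+1$, or $q^3+1$ if $S=0$.

On the other hand, for $u\in\F_{q^3}\cup\{\infty\}$ the value $S(\hat u)$ is a Moore determinant. It vanishes exactly when $E(u)$, $F(u)$ and $J(u)$ are linearly dependent over $\F_q$, that is, when
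\[(E(u):F(u))=(\eta+\zeta\gamma:\xi+\zeta\beta)\quad\text{for some nonzero }(\xi,\eta,\zeta)\in\F_q^3.\]
As $(\beta,\gamma)\notin\F_q^2$, the vectors on the right are the nonzero vectors of a $3$-dimensional $\F_q$-space $T$ containing $\F_q^2$. No $1$-dimensional $\F_{q^3}$-subspace contains $T$, and at most one meets $T$ in dimension $2$. Hence $T$ defines $q^2+1$ or $q^2+q+1$ points of $\PG(1,q^3)$. The map $u\mapsto(E(u):F(u))$ is a bijection, so $S$ has $q^2+1$ or $q^2+q+1$ rational zeros. This is a contradiction.
\end{proof}

Each of these blocking sets has at most $q^3+q^2+q+1$ points, so Theorem \ref{mainqh} (3) follows.

\section{$t$-fold blocking sets with $t\geq q$}\label{sec:large}

\subsection{Preliminaries to the estimates}

We first turn Lemmas \ref{conic} and \ref{randomlines} into criteria for $\tau_t(Q)<tb$. For $K\geq3$ put
\[c_K=\frac{(K^2q^2/2)^K}{K!\,(0.9\,Q)^{K-2}}.\]
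Since $(1+1/K)^{2K}<e^2$, we have
\begin{equation}\label{cK}
c_3<\frac{17q^6}Q,\qquad\frac{c_{K+1}}{c_K}=\frac{q^2(K+1)}{1.8\,Q}\Bigl(1+\frac1K\Bigr)^{2K}<\frac{4.2\,q^2(K+1)}Q.
\end{equation}

\begin{Lemma}\label{crit1}
Let $t=kq+j$, where $1\leq j\leq q$, $1\leq k\leq Q/20$ and $t+k\leq Q+1$. If $A(t,k)\leq jQ/q$, then $\tau_t(Q)<tb$. Moreover, $A(t,1)\leq jq^4$, and $A(t,k)\leq c_{k+1}$ for $k\geq2$.
\end{Lemma}
\begin{proof}
Put $m=t+k$ and note that $t\geq k+2$. The first assertion follows from Lemma \ref{conic}, because
\[tb-mM+\binom m2=\frac{jQ}q-k+\binom m2>\frac{jQ}q.\]
By the inequality of arithmetic and geometric means, the numerator of $A(t,k)$ is at most $(t-\frac12)^{2k+2}$. For $k=1$ this gives $A(t,1)\leq(q+j-\frac12)^4/8$. That is less than $q^4$ if $j=1$, and less than $2q^4$ if $j\geq2$. For $k\geq2$, use $t\leq(k+1)q$ and $Q-2i\geq0.9\,Q$ for $i\leq k$.
\end{proof}

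\begin{Lemma}\label{crit2}
Suppose that $tb\leq N$ and that $D:=tQ/(qM)\geq6$. Then there is an $m$ such that $x:=\mu_m-t$ lies in $[2D/3,\,5D/6]$. For this $m$ we have $\mu_m\leq(q+q/Q+5/6)D$, and $\tau_t(Q)<tb$ holds provided that
\begin{equation}\label{goal}
M\,\E(t-Y_m)^+<D-x.
\end{equation}
\end{Lemma}
\begin{proof}
We have $tb=M(t+D)$, so $t+D\leq N/M<M$. The interval has length at least $1$, and hence a suitable $m$ exists. The bound on $\mu_m$ follows from $t=(q+q/Q)D$. The last assertion follows from Lemma \ref{randomlines}.
\end{proof}

If $tb>N$, then $\tau_t(Q)<tb$ is trivial. So we may assume $tb\leq N$ from now on.

\subsection{The case of $h\geq4$}

\begin{Prop}\label{hge4}
If $h\geq4$ and $q\leq t\leq Q+1$, then $\tau_t(Q)<tb$.
\end{Prop}
\begin{proof}
If $h$ is even, then the plane is partitioned into Baer subplanes of size $Q+\sqrt Q+1<b$, and we take $t$ of them. The case $t=q$ is Example \ref{subplane}. So let $h\geq5$ be odd and let $t>q$.

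Assume first that $Q\neq32$. Then either $q=2$ and $Q\geq128$, or $q\geq3$ and $Q\geq q^5$. Put $K_0=\max\{6,2q\}$. In both cases
\begin{equation}\label{numerics}
\begin{gathered}
K_0\leq\frac Q{20},\qquad q^2K_0\leq\frac{2Q}9,\qquad17q^7\leq Q^2,\qquad\frac qQ\leq\frac1{64},\\
(q+0.85)^4<0.91\,Q,\qquad q+0.85<0.65\,K_0.
\end{gathered}
\end{equation}
By monotonicity it is enough to check these for $(q,Q)=(2,128)$ and $(3,243)$.

\begin{enumerate}
\item $q<t\leq K_0q$. Write $t=kq+j$ with $1\leq j\leq q$. Then $1\leq k<K_0$ and $t+k\leq K_0(q+1)\leq Q$, so Lemma \ref{crit1} applies. If $k=1$, then $A(t,1)\leq jq^4\leq jQ/q$. If $k\geq2$, then \eqref{cK} and \eqref{numerics} give $c_{K+1}<c_K$ for $3\leq K<K_0$, and so
\[A(t,k)\leq c_{k+1}\leq c_3<17q^6/Q\leq Q/q.\]

\item $t>K_0q$. Since $Q\geq K_0q$, we have $D\geq(K_0q+1)Q/(qM)\geq K_0\geq6$. Take $m$ and $x$ as in Lemma \ref{crit2}, so that $\mu_m<(q+0.85)D$. Every real $w$ satisfies $(w-x)^+\leq27w^4/(256x^3)$. We apply this with $w=\mu_m-Y_m$, and then use Lemma \ref{moments} and \eqref{numerics}:
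\[x^3M\,\E(t-Y_m)^+\leq\frac{27}{256}\Bigl(\frac{3\mu_m^4}{4M}+\frac{\mu_m^2}2\Bigr)
\leq\frac{27}{256}\Bigl(\frac34\cdot0.91+\frac{0.65^2}2\Bigr)D^4<0.095\,D^4.\]
On $[2D/3,\,5D/6]$ the function $x^3(D-x)$ is smallest at an endpoint, so
\[x^3(D-x)\geq\min\Bigl\{\frac8{81},\frac{125}{1296}\Bigr\}D^4>0.096\,D^4.\]
Hence \eqref{goal} holds.
\end{enumerate}

It remains to treat $Q=32$. Here $b=49$ and $N=1057$, so $3\leq t\leq21$. The table gives upper bounds on $\tau_{t_0}(32)$. Each of them settles all $t\leq t_0$ for which $49t$ exceeds the bound.
\[
\begin{array}{c|cccccc|cc}
t_0&3&4&5&6&8&11&17&25\\\hline
k&1&1&1&3&4&6&&\\
\lfloor A(t_0,k)\rfloor&3&15&45&1&3&11&&\\
\text{bound}&129&170&228&262&333&436&561&825\\
\text{values of }t&3&4&5&6&7,8&9\text{--}11&12\text{--}17&18\text{--}21
\end{array}
\]
The first six columns come from Lemma \ref{conic}. For the last two we use Denniston's maximal arcs \cite{Den}: for $d=16$ and $d=8$ there is a set of $33(d-1)+1$ points meeting every line in $0$ or $d$ points. Its complement is a $(33-d)$-fold blocking set.
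\end{proof}

\subsection{The case of $h=3$}

\begin{Prop}\label{heq3}
If $h=3$, $q$ is sufficiently large and $4q<t\leq Q+1$, then $\tau_t(Q)<tb$.
\end{Prop}
\begin{proof}
Suppose first that $t\leq q^{3/2}$, and write $t=kq+j$ as in Lemma \ref{crit1}. Then $4\leq k\leq\sqrt q$. By \eqref{cK}, for large $q$ we have $A(t,k)\leq c_{k+1}\leq c_5=O(q)$. This is less than $Q/q=q^2$, so Lemma \ref{crit1} gives the result.

Now let $t>q^{3/2}$. Then $D\geq\sqrt q/2\geq6$ for large $q$. Take $m$ and $x$ as in Lemma \ref{crit2}. We have $\mu_m\leq(q+1)D$, so $v_m\leq D^2/q$ by Lemma \ref{moments}. The same lemma allows us to apply Bernstein's inequality:
\[\Pr(Y_m<t)\leq\exp\Bigl(-\frac{x^2}{2v_m+2x/3}\Bigr)\leq\exp\Bigl(-\frac{4/9}{2/q+1/D}\Bigr)\leq e^{-\sqrt q/9}.\]
For large $q$ it follows that $M\,\E(t-Y_m)^+\leq M^2e^{-\sqrt q/9}<1\leq D-x$, which is \eqref{goal}.
\end{proof}

Propositions \ref{hge4} and \ref{heq3} prove Theorem \ref{mainqh} (2).

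\begin{proof}[Proof of Theorem \ref{main}]
Put $q=p^{n/s}$ and $h=s$, so that \eqref{bound} equals $tb$. If $s=2$, then $tb\leq N$ means $t\leq q^2-q+1$, and Theorem \ref{singer} applies. If $s\geq5$ and $t\geq q$, add arbitrary points to the set given by Proposition \ref{hge4} until it has $tb$ points. If $s\equiv2\pmod3$ and $t<q$, take the union of $t$ of the blocking sets of Theorem \ref{singer}.
\end{proof}

\end{document}
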